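\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Xdm}{(\X,{\sf d},\mm)}
\newcommand{\dm}{\,{\rm d}\mm}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\mathsf{LIP}}
\newcommand{\loc}{\mathsf{loc}}
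\newcommand{\test}{\mathsf{Test}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\W}{W^{1,2}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent #1. \textit{#2}:}

\begin{document}

\title[A short proof of quasilinear regularity in RCD spaces]{A short proof of regularity for quasilinear\\ elliptic equations in RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schulz and Violo on the second-order and Lipschitz regularity of solutions of $\div(\Psi(|\nabla u|)\nabla u)=f$ in $\RCD(K,N)$ spaces, which covers the $p$-Laplacian for every $p\in(1,\infty)$. Their Galerkin scheme is replaced by one test function, built from the resolvent of the Laplacian. One application of the Bochner inequality then places the modulus of the flux in a quadratic De Giorgi class, and one sequence of penalized problems removes the degeneracy. The argument needs no continuity of $\Psi'$ and gives estimates which are linear in the flux and in the source term.
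\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\Xdm$ be a metric measure space and $\Omega\subset\X$ be open. We study the interior regularity of weak solutions of
\begin{equation}\label{eq:main}
\div\big(\Psi(|\nabla u|)\nabla u\big)=f\quad\text{in }\Omega,
\end{equation}
for a positive function $\Psi$ subject to the ellipticity and growth conditions \eqref{eq:ell} and \eqref{eq:growth} below. The choice $\Psi(t)=t^{p-2}$ gives the $p$-Laplacian $\Delta_p$. We call $V\coloneqq\Psi(|\nabla u|)\nabla u$ the \emph{flux} of $u$, with $V=0$ where $|\nabla u|=0$.

A doubling measure and a Poincar\'e inequality make $p$-harmonic functions H\"older continuous \cite{KS,BB}, but not Lipschitz, even for $p=2$ \cite{KRS}. More is true in $\RCD(K,N)$ spaces, which have Ricci curvature at least $K$ and dimension at most $N$ in a synthetic sense. There harmonic functions are locally Lipschitz \cite{Jiang}, and functions with Laplacian in $L^2$ have a Hessian in $L^2$ \cite{Savare,Gigli}. Benatti and Violo \cite{BV} treated global solutions of the $p$-Poisson equation on bounded spaces, for $p$ in an interval around $2$. The general case is due to Schulz and Violo \cite{SV}, and our purpose is to give a simpler proof of their results. The four statements in this introduction are numbered as in \cite{SV}. We begin with the model case.

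\begin{thm}[The $p$-Poisson equation]\label{thm:plap}
Let $\Xdm$ be an $\RCD(K,N)$ space with $N<\infty$, and let $p\in(1,\infty)$ and $q>N$. If $u\in W^{1,p}_\loc(\Omega)$ and $\Delta_pu=f\in L^q_\loc(\Omega)$, then $u\in\LIP_\loc(\Omega)$.
\end{thm}

For $p$-harmonic functions there is the following bound, obtained on manifolds by Wang and Zhang \cite{WZ}. We write $K^-\coloneqq\max\{-K,0\}$.

\begin{cor}[Cheng--Yau type estimate]\label{cor:CY}
With $\X$ and $p$ as above, every positive $p$-harmonic function $u$ in $B_R(x)$ satisfies
\[
\big\||\nabla\log u|\big\|_{L^\infty(B_{R/2}(x))}\le C_{N,p}\,\frac{1+R\sqrt{K^-}}{R}.
\]
\end{cor}

As in the Euclidean case and in \cite{BV,SV}, there are three things to prove: that solutions of non-degenerate equations have second derivatives, that they satisfy uniform estimates, and that they approximate the given solution. Each of these is simplified here.

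\begin{enumerate}[leftmargin=2em,itemsep=3pt]
\item \emph{Second derivatives.} This is the main obstacle, since difference quotients are not available. In \cite{SV} it is overcome by a Galerkin scheme on Dirichlet eigenfunctions for a modified operator, the Minty--Browder method, and four further limits that undo the modifications. We instead test the equation itself with $\eta^2(u-J_tu)/t$, where $J_t=(1-t\Delta)^{-1}$. By the Bakry--\'Emery estimate and Jensen's inequality, $J_t$ increases a convex energy of $|\nabla u|$ by at most $O(t)$, and this bounds $\Delta J_tu$ in $L^2_\loc$ (Proposition \ref{prop:resolvent}).

\item \emph{Uniform estimates.} In \cite{SV} these come from a family of weighted Hessian estimates and a Moser iteration on the gradient. We insert in the Bochner inequality the weight $\eta^2\Psi^2(1-k/|V|)_+$. For $k=0$ this bounds $\nabla V$. For $k>0$ it shows that $|V|$ satisfies the Caccioppoli inequalities of a \emph{linear} equation (Proposition \ref{prop:cacc}). The exponent $p$ plays no role.

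\item \emph{Approximation.} In \cite{SV} the truncation of $\Psi$, the boundary datum, the regularization of $\Psi$ at zero and the source term are handled by four successive limits, using quantitative monotonicity inequalities. We use one sequence of minimization problems with an $L^2$ penalty, and only strict convexity (Proposition \ref{prop:approx}).
\end{enumerate}

Several of these ideas have a history. Proving regularity by comparing a solution with its resolvent goes back to Brezis and Stampacchia \cite{BS}. The way we split off a multiple of the Laplacian in (1) is taken from the a priori estimate \cite[Prop.~3.1]{SV}. The case $k=0$ of (2) is the computation of Cianchi and Maz'ya \cite{CM}, carried over to $\RCD$ spaces in \cite{BV,SV}. Applying De Giorgi's method to a function of the gradient is classical in $\rr^n$ (see \textit{e.g.}~\cite{BM}), and so is penalization. No result of \cite{BV,SV} is used in the proofs. We rely only on the general facts about $\RCD$ spaces recalled in \S\ref{sec:prelim}.

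We turn to the general statements. Throughout, $\Psi:(0,\infty)\to(0,\infty)$ is locally absolutely continuous and satisfies the ellipticity condition
\begin{equation}\label{eq:ell}
-1<\lambda\le\frac{t\Psi'(t)}{\Psi(t)}\le\Lambda<\infty\quad\text{for a.e. }t>0.
\end{equation}

\begin{thm}[Non-degenerate equations]\label{thm:nondeg}
Let $\Xdm$ be a locally compact $\RCD(K,\infty)$ space, and let $\Omega$ be bounded with $\mm(\X\setminus\Omega)>0$. Assume \eqref{eq:ell} and $c\le\Psi\le c^{-1}$ for some $c\in(0,1)$. Given $f\in L^2(\Omega)$ and $u_0\in\W(\Omega)$, equation \eqref{eq:main} has exactly one solution $u\in u_0+\W_0(\Omega)$. It satisfies $\Delta u\in L^2_\loc(\Omega)$ and, for all $\Omega'\subset\subset\Omega$,
\[
\int_{\Omega'}|\Delta u|^2\dm\le C\int_\Omega\big(f^2+u_0^2+|\nabla u_0|^2\big)\dm,\qquad C=C(c,\lambda,K,\Omega,\Omega').
\]
\end{thm}

In the main theorem $\Psi$ may be degenerate or singular. We ask only that, for some $p\in(1,\infty)$ and $\nu>1$,
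\begin{equation}\label{eq:growth}
\nu^{-1}t^{p-2}\le\Psi(t)\le\nu t^{p-2}\quad\text{for }t\ge1.
\end{equation}

\begin{thm}[Equations with $p$-growth]\label{thm:main}
Let $\Xdm$ be an $\RCD(K,N)$ space with $N<\infty$, and assume \eqref{eq:ell} and \eqref{eq:growth}. Let $u\in W^{1,p}_\loc(\Omega)$ solve \eqref{eq:main} with $f\in L^2_\loc(\Omega)$. Then its flux satisfies $V\in H^{1,2}_{C,\loc}(T\X;\Omega)$ and $|V|\in\W_\loc(\Omega)$. Moreover the following hold for every ball $B_R=B_R(x)\subset\subset\Omega$ with $R\le1$.
\begin{enumerate}[label=\roman*)]
\item With $C=C(K,N,\lambda,\Lambda)$,
\begin{equation}\label{eq:second}
\fint_{B_{R/4}}|\nabla V|^2\dm\le C\fint_{B_R}f^2\dm+\frac{C}{R^2}\bigg(\fint_{B_R}|V|\dm\bigg)^2.
\end{equation}
\item If $f\in L^q(B_R)$ with $\max\{N,2\}<q<\infty$ then, with $C=C(K,N,\lambda,\Lambda,q)$,
\begin{equation}\label{eq:sup}
\big\||V|\big\|_{L^\infty(B_{R/4})}\le C\fint_{B_R}|V|\dm+CR\bigg(\fint_{B_R}|f|^q\dm\bigg)^{1/q}.
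\end{equation}
In particular, if $\fint_{B_R}|f|^q\dm\le C_0$ then, with $\tilde C=\tilde C(K,N,\lambda,\Lambda,q,p,\nu,C_0)$,
\begin{equation}\label{eq:lip}
\big\||\nabla u|\big\|_{L^\infty(B_{R/4})}\le\tilde C\bigg(1+\fint_{B_R}|V|\dm\bigg)^{\frac1{p-1}}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with the statements in \cite{SV}]
We do not assume any continuity of $\Psi'$, and \eqref{eq:sup} sharpens the bound \eqref{eq:lip} given there. Two constants differ from the printed ones, and both changes are necessary.
\begin{itemize}
\item[--] The factor $R^{-2}$ in \eqref{eq:second} is missing in \cite[Theorem 1.4]{SV}. Without it the inequality fails for the harmonic function $x_1x_2$ on $B_R(0)\subset\rr^2$ as $R\to0$.
\item[--] The constant in \cite[Corollary 1.2]{SV} is said to depend on $N$ alone. It must depend on $p$ as well, as the function $|x|^{(p-2)/(p-1)}$ on $B_1((1,0))\subset\rr^2$ shows when $p\to1$.
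\end{itemize}
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
From now on $\Xdm$ is a locally compact, hence proper, $\RCD(K,\infty)$ space with $\supp\mm=\X$. The Lipschitz functions with compact support in $\Omega$ form the space $\LIP_c(\Omega)$, whose closure in $\W(\X)$ is $\W_0(\Omega)$. We write $\wedge$ and $\vee$ for minimum and maximum.

There is no loss in assuming $\lambda\le0\le\Lambda$. We set
\[
a(t)\coloneqq t\Psi(t),\qquad\Phi(t)\coloneqq\int_0^ta(s)\ds,\qquad\theta(t)\coloneqq\frac{t\Psi'(t)}{\Psi(t)},
\]
choosing a Borel representative of $\theta$ on $[0,\infty)$ with values in $[\lambda,\Lambda]$. Since $a'=(1+\theta)\Psi$, the function $a$ is strictly increasing, and $a(t)\le a(1)t^{1+\lambda}$ for $t\le1$. Thus it extends continuously by $a(0)=0$. Integrating $(ta)'=(2+\theta)a$ gives
\begin{equation}\label{eq:taPhi}
ta(t)\le(2+\Lambda)\Phi(t).
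\end{equation}
For vector fields $\zeta,\xi$ we express convexity through the quantity
\begin{equation}\label{eq:D}
\begin{aligned}
D_\Psi(\zeta,\xi)&\coloneqq\Phi(|\zeta|)-\Phi(|\xi|)-\Psi(|\xi|)\la\xi,\zeta-\xi\ra\\
&=\int_{|\xi|}^{|\zeta|}\big(a(s)-a(|\xi|)\big)\ds+\Psi(|\xi|)\big(|\xi||\zeta|-\la\xi,\zeta\ra\big),
\end{aligned}
\end{equation}
where terms containing $\Psi(|\xi|)$ are zero if $\xi=0$. Both summands in the second line are non-negative, and they both vanish only where $\zeta=\xi$.

\subsection{Sobolev spaces and divergence}
We use the calculus of \cite{Gigli,GP}, including locality and the chain rule for Lipschitz functions. Let $r,s\in(1,\infty)$. By \cite{GH,GN}, the gradient does not depend on the Sobolev exponent, and a function $w\in W^{1,r}(\X)$ with $w,|\nabla w|\in L^s(\mm)$ belongs to $W^{1,s}(\X)$. Moreover $W^{1,s}(\X)$ is reflexive and $\LIP_c(\X)$ is dense in it.

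For $|V|,f\in L^1_\loc(\Omega)$, the equation $\div V=f$ in $\Omega$ means that
\[
-\int\la V,\nabla\varphi\ra\dm=\int f\varphi\dm\quad\text{for all }\varphi\in\LIP_c(\Omega).
\]
If $|V|\in L^{s/(s-1)}_\loc(\Omega)$, then by density any bounded $\varphi\in W^{1,s}(\X)$ with compact support in $\Omega$ is admissible. If $|V|,f\in L^2_\loc(\Omega)$, so is any $\varphi\in\W(\X)$ with compact support in $\Omega$. We put $\Delta u\coloneqq\div\nabla u$ and $\dom(\Delta)\coloneqq\{u\in\W(\X):\Delta u\in L^2(\mm)\}$.

\subsection{RCD spaces}\label{sec:rcd}
The heat flow $\h_t$ is a symmetric Markov semigroup. It satisfies the Bakry--\'Emery estimate in the strong form proved by Savar\'e \cite{Savare}:
\begin{equation}\label{eq:BE}
|\nabla\h_tu|\le e^{-Kt}\,\h_t|\nabla u|\quad\mm\text{-a.e., for all }u\in\W(\X).
\end{equation}

Given a compact subset of $\Omega$, there is $\eta\in\LIP_c(\Omega)$ equal to $1$ near it, with $0\le\eta\le1$ and $\Delta\eta\in L^\infty(\mm)$ \cite[Lemma 6.7]{AMS}. We call $\eta$ a \emph{good cut-off}. By the Leibniz rule $\Delta(\eta^2)\in L^\infty(\mm)$, and $\eta u\in\dom(\Delta)$ whenever $u\in\W_\loc(\Omega)$ and $\Delta u\in L^2_\loc(\Omega)$.

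The space $\X$ supports a local $(1,1)$-Poincar\'e inequality \cite{Rajala}. If $\Omega$ is bounded and $\mm(\X\setminus\Omega)>0$, applying it to $w^2$ on a large ball gives
\begin{equation}\label{eq:poinc}
\int w^2\dm\le C_\Omega\int|\nabla w|^2\dm\quad\text{for all }w\in\W_0(\Omega).
\end{equation}

Suppose now that $\X$ is $\RCD(K,N)$ with $N<\infty$. Then the Bishop--Gromov inequality holds \cite{Sturm}, so $\mm$ is locally doubling. We use two consequences of doubling and the Poincar\'e inequality \cite[Theorems 3.2 and 5.1]{HK}. First, a Sobolev function with locally bounded gradient has a locally Lipschitz representative. Second, for $n>N\vee2$, $2^*\coloneqq\frac{2n}{n-2}$ and $R\le1$,
\begin{equation}\label{eq:sob}
\bigg(\fint_{B_R}|w|^{2^*}\dm\bigg)^{2/2^*}\le C(K,N,n)\fint_{B_R}\big(R^2|\nabla w|^2+w^2\big)\dm\quad\text{for all }w\in\W_0(B_R).
\end{equation}

The next two facts are not needed for Theorems \ref{thm:nondeg} and \ref{thm:main}.
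\begin{itemize}
\item[--] \emph{Harnack inequality} \cite{KS}, \cite[Chapter 8]{BB}, \cite{BB18}. There are $A,C>2$, depending only on $N$ and $p$, such that in an $\RCD(-1,N)$ space every positive $p$-harmonic function in $B_A(y)$ satisfies $\sup_{B_2(y)}u\le C\inf_{B_2(y)}u$.
\item[--] \emph{Low dimension} \cite[Theorem 1.1, Corollary 1.2]{KL}. If $1<N<2$ and $\X$ is not a point, then $\X$ is a circle or a closed, possibly unbounded, interval, and $\mm=\rho\,\mathcal H^1$ with $-\log\rho$ a $(K,N)$-convex function. In particular, for some $c_0=c_0(K,N)>0$ and along every geodesic $(y_t)_{t\in[0,1]}$ of length at most $1$,
\begin{equation}\label{eq:density}
\rho(y_t)^{1/N}\ge c_0\big((1-t)\rho(y_0)^{1/N}+t\rho(y_1)^{1/N}\big).
\end{equation}
\end{itemize}

\subsection{The Bochner inequality}
We recall some facts from \cite[\S\S3.2--3.4]{Gigli} and \cite{DGP}. The class $\test(\X)$ of bounded Lipschitz $u\in\dom(\Delta)$ with $\Delta u\in\W(\X)$ contains $\h_t(L^2\cap L^\infty)$ for $t>0$, so it is dense in $\dom(\Delta)$ for the graph norm. Every $u\in\dom(\Delta)$ has a symmetric Hessian, $|\nabla u|$ belongs to $\W(\X)$, and
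\begin{gather}
\int|\hess u|^2\dm\le\int\big((\Delta u)^2+K^-|\nabla u|^2\big)\dm,\label{eq:CZ}\\
|\nabla u|\,\nabla|\nabla u|=\hess u(\nabla u),\qquad|\nabla|\nabla u||\le|\hess u|.\label{eq:kato}
\end{gather}
Tensors carry the Hilbert--Schmidt norm. The Hilbert space $H^{1,2}_C(T\X)$ is the closure of the span of $\{\varphi\nabla u:\varphi,u\in\test(\X)\}$ among the $L^2$ vector fields with covariant derivative in $L^2$. We write $V\in H^{1,2}_{C,\loc}(T\X;\Omega)$ if $\eta V\in H^{1,2}_C(T\X)$ for all $\eta\in\LIP_c(\Omega)$, and then $\nabla V$ is defined in $\Omega$ by locality.

Let $u\in\test(\X)$, and let $\varphi\in\W(\X)\cap L^\infty(\mm)$ have compact support. Then $\varphi\nabla u\in H^{1,2}_C(T\X)$, as one sees by approximating $\varphi$ with $\h_t\varphi$, and
\begin{equation}\label{eq:leibniz}
\nabla(\varphi\nabla u)=\nabla\varphi\otimes\nabla u+\varphi\hess u,\qquad\div(\varphi\nabla u)=\la\nabla\varphi,\nabla u\ra+\varphi\Delta u.
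\end{equation}
If $\varphi\ge0$, the Bochner inequality \cite[Theorem 3.3.8]{Gigli}, with the term $\varphi\la\nabla u,\nabla\Delta u\ra$ integrated by parts, reads
\begin{equation}\label{eq:bochner}
\int\Big[\varphi\big(|\hess u|^2-(\Delta u)^2+K|\nabla u|^2\big)+\big\la\nabla\varphi,\hess u(\nabla u)-\Delta u\,\nabla u\big\ra\Big]\dm\le0.
\end{equation}
We need these formulas for $u\in\dom(\Delta)$ and weights depending on $|\nabla u|$. The next lemma is a variant of \cite[Lemma 4.8]{BV}. Arguing by weak convergence, we avoid the continuity assumption on $\psi'$ made there.

\begin{lemma}\label{lem:bochner}
Let $\psi:[0,\infty)\to[0,\infty)$ be bounded and Lipschitz, with $t\psi'(t)$ essentially bounded. Let $u\in\dom(\Delta)$, $\zeta\in\LIP_c(\X)$ and $\varphi\coloneqq\zeta\psi(|\nabla u|)$. Then $\varphi\nabla u\in H^{1,2}_C(T\X)$ and \eqref{eq:leibniz} holds. If $\zeta\ge0$, then \eqref{eq:bochner} holds too.
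\end{lemma}

\begin{proof}
Take $u_j\in\test(\X)$ converging to $u$ in the graph norm. By \eqref{eq:CZ}, $\nabla u_j$, $\Delta u_j$ and $\hess u_j$ all converge strongly in $L^2$. The functions $\varphi_j\coloneqq\zeta\psi(|\nabla u_j|)$ are uniformly bounded and converge to $\varphi$ in $L^2$ and, along a subsequence, $\mm$-a.e. By \eqref{eq:kato},
\[
(1+|\nabla u_j|)|\nabla\varphi_j|\le C(1+|\nabla u_j|)|\nabla\zeta|+C|\hess u_j|,
\]
which is bounded in $L^2$. Hence $\nabla\varphi_j\rightharpoonup\nabla\varphi$ in $L^2$, and also
\[
\nabla\varphi_j\otimes\nabla u_j\rightharpoonup\nabla\varphi\otimes\nabla u,\qquad\la\nabla\varphi_j,\nabla u_j\ra\rightharpoonup\la\nabla\varphi,\nabla u\ra\quad\text{in }L^2.
\]
Indeed these two sequences are bounded in $L^2$, and pairing them with bounded tensors and functions identifies the limits. So $\varphi_j\nabla u_j\rightharpoonup\varphi\nabla u$ in $H^{1,2}_C(T\X)$ and \eqref{eq:leibniz} passes to the limit. So does \eqref{eq:bochner}, where the two weakly convergent sequences are paired with $\hess u_j$ and $\Delta u_j$.
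\end{proof}

\section{A priori Estimates}

In this section we assume that $\Delta u\in L^2_\loc$ and prove estimates for the flux which depend on $\Psi$ only through $\lambda$ and $\Lambda$.

\subsection{Caccioppoli inequalities for the flux}

\begin{prop}[Level-set Caccioppoli inequality]\label{prop:cacc}
Let $\Psi$ satisfy \eqref{eq:ell} and be constant near $0$ and near $\infty$. Let $u\in\W_\loc(\Omega)$ with $\Delta u\in L^2_\loc(\Omega)$, and let $V$ be its flux. Then $V\in H^{1,2}_{C,\loc}(T\X;\Omega)$, $v\coloneqq|V|\in\W_\loc(\Omega)$ and $f\coloneqq\div V\in L^2_\loc(\Omega)$. For all $\eta\in\LIP_c(\Omega)$ and $k\ge0$,
\begin{align}
\int\eta^2|\nabla V|^2\dm&\le C_1\int|\nabla\eta|^2v^2\dm+C_1\int\eta^2(f^2+K^-v^2)\dm,\label{eq:caccV}\\
\int\eta^2|\nabla(v-k)_+|^2\dm&\le C_1\int|\nabla\eta|^2(v-k)_+^2\dm+C_1\int_{\{v\ge k\}}\eta^2(f^2+K^-v^2)\dm,\label{eq:cacck}
\end{align}
where $C_1=C_1(\lambda,\Lambda)$.
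\end{prop}

\begin{proof}
After multiplying $u$ by a good cut-off equal to $1$ near $\supp\eta$, we may assume $u\in\dom(\Delta)$. The qualitative claims follow from Lemma \ref{lem:bochner} with $\psi=\Psi$, and from $v=a(|\nabla u|)$ with $a$ Lipschitz.

\step{1}{Pointwise identities} Write $g\coloneqq|\nabla u|$ and $H\coloneqq\hess u$, and let $\Psi,\theta$ stand for $\Psi(g),\theta(g)$. Put $\ee\coloneqq\nabla u/g$, with $\ee\coloneqq0$ on $\{g=0\}$. By \eqref{eq:kato} and locality, $H\ee=\nabla g$. Define
\[
s\coloneqq\la\nabla g,\ee\ra,\qquad T\coloneqq|\nabla g-s\ee|^2,\qquad S\coloneqq|H-\ee\otimes\nabla g-\nabla g\otimes\ee+s\,\ee\otimes\ee|^2.
\]
Expanding the squares and using the symmetry of $H$, we find
\[
|\nabla g|^2=s^2+T,\qquad|H|^2=s^2+2T+S.
\]
Let $F\coloneqq f/\Psi$. By \eqref{eq:leibniz} and the chain rule,
\begin{equation}\label{eq:pointwise}
\Delta u=F-\theta s,\qquad\nabla v=(1+\theta)\Psi\nabla g,\qquad|\nabla V|\le(2+\Lambda)\Psi|H|.
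\end{equation}
The vector field in \eqref{eq:bochner} is $H(\nabla u)-\Delta u\nabla u=gZ$, where $Z\coloneqq\nabla g+(\theta s-F)\ee$ satisfies
\[
\la\nabla g,Z\ra=(1+\theta)s^2+T-sF,\qquad|Z|\le(1+\Lambda)|\nabla g|+|F|.
\]
With $\mu\coloneqq1+\lambda\in(0,1]$ we deduce
\begin{align*}
Q_1&\coloneqq|H|^2-(\Delta u)^2+2\theta\la\nabla g,Z\ra=(1+\theta)^2s^2+2(1+\theta)T+S-F^2\ge\mu^2|H|^2-F^2,\\
Q_0&\coloneqq(1+\theta)\la\nabla g,Z\ra=(1+\theta)^2s^2+(1+\theta)T-(1+\theta)sF\ge\tfrac12\mu^2|\nabla g|^2-F^2.
\end{align*}

\step{2}{Choice of the weight} For $k>0$ let $\omega\coloneqq(1-k/v)_+$ and $E\coloneqq\{v>k\}$. For $k=0$ let $\omega\coloneqq1$ and $E\coloneqq\X$. In both cases $0\le\omega\le1$ and $\omega v=(v-k)_+$. As a function of $g$, the product $\Psi^2\omega$ satisfies the assumptions on $\psi$ in Lemma \ref{lem:bochner}. So we may take $\varphi\coloneqq\eta^2\Psi^2\omega$ in \eqref{eq:bochner}. Both $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $E$. On $E$ we have $g\nabla\omega=(1-\omega)(1+\theta)\nabla g$, and hence
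\[
g\nabla\varphi=\eta^2\Psi^2\big(2\theta\omega+(1+\theta)(1-\omega)\big)\nabla g+2\eta\Psi(v-k)_+\nabla\eta.
\]
Thus \eqref{eq:bochner} becomes
\[
\int_E\eta^2\Psi^2\big(\omega Q_1+(1-\omega)Q_0\big)\dm\le-\int_E\Big(K\eta^2\omega v^2+2\eta(v-k)_+\la\nabla\eta,\Psi Z\ra\Big)\dm.
\]

\step{3}{Conclusion} Let $G\coloneqq\Psi\big(\omega|H|^2+(1-\omega)|\nabla g|^2\big)^{1/2}$, so that $G\ge\Psi|\nabla g|$. By Step 1, the integrand on the left is at least $\eta^2(\frac12\mu^2G^2-f^2)$, while $\Psi|Z|\le(1+\Lambda)G+|f|$. Since $G\in L^2(\mm)$, Young's inequality gives
\[
\int_E\eta^2G^2\dm\le C\int|\nabla\eta|^2(v-k)_+^2\dm+C\int_E\eta^2(f^2+K^-v^2)\dm,\qquad C=C(\lambda,\Lambda).
\]
By \eqref{eq:pointwise} we have $|\nabla v|\le(1+\Lambda)G$, which proves \eqref{eq:cacck}. For $k=0$ we also have $|\nabla V|\le(2+\Lambda)G$, which proves \eqref{eq:caccV}.
\end{proof}

\subsection{Local bounds}
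The function $\Psi$ no longer appears in \eqref{eq:cacck}, and De Giorgi's argument for linear equations applies. We include it for completeness.

\begin{prop}[De Giorgi bounds]\label{prop:DG}
Let $\X$ be $\RCD(K,N)$ with $N<\infty$, and let $n>N\vee2$ and $R\le1$. Suppose that $0\le v\in\W_\loc(B_R)\cap L^1(B_R)$ and $f\in L^2(B_R)$ satisfy \eqref{eq:cacck} for all $k\ge0$ and $\eta\in\LIP_c(B_R)$. Then
\begin{align}
\bigg(\fint_{B_{R/2}}v^{2^*}\dm\bigg)^{1/2^*}&\le C\fint_{B_R}v\dm+CR\bigg(\fint_{B_R}f^2\dm\bigg)^{1/2},\label{eq:DG1}\\
\|v\|_{L^\infty(B_{R/4})}&\le C_q\fint_{B_R}v\dm+C_qR\bigg(\fint_{B_R}|f|^q\dm\bigg)^{1/q}\quad\text{for }n<q<\infty,\label{eq:DG2}
\end{align}
where $C$ depends only on $K,N,n,C_1$, and $C_q$ also on $q$.
\end{prop}

\begin{proof}
Normalize $\mm(B_R)=1$ and write $\|\cdot\|_s$ for the norm of $L^s(B_R)$. Combining \eqref{eq:sob} with \eqref{eq:cacck} and $v\le(v-k)_++k$, we get
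\begin{equation}\label{eq:reverse}
\|\eta(v-k)_+\|_{2^*}^2\le C\int(\eta^2+R^2|\nabla\eta|^2)(v-k)_+^2\dm+C\int_{\{v\ge k\}}\eta^2(R^2f^2+k^2)\dm.
\end{equation}
All cut-offs below take values in $[0,1]$.

\step{1}{Proof of \eqref{eq:DG1}} Let $\zeta\in\LIP_c(B_R)$ equal $1$ on $B_{R/2}$, with $\Lip(\zeta)\le4/R$. Take $k=0$ and $\eta=\zeta^m$, where $m\coloneqq1+n/2$. Since $\frac12=\frac{1-1/m}{2^*}+\frac1m$, \eqref{eq:reverse} and H\"older's inequality give
\[
\|\zeta^mv\|_{2^*}\le C\|\zeta^{m-1}v\|_2+CR\|f\|_2\le C\|\zeta^mv\|_{2^*}^{1-1/m}\|v\|_1^{1/m}+CR\|f\|_2.
\]
The left-hand side is finite, so Young's inequality and doubling yield \eqref{eq:DG1}.

\step{2}{Proof of \eqref{eq:DG2}} Let $L>R\|f\|_q$, and for $j\ge0$ set
\[
r_j\coloneqq(1+2^{-j})\frac R4,\qquad k_j\coloneqq(1-2^{-j})L,\qquad Y_j\coloneqq L^{-2}\int_{B_{r_j}}(v-k_j)_+^2\dm.
\]
The set $E_j\coloneqq B_{r_j}\cap\{v\ge k_{j+1}\}$ has measure at most $4^{j+1}Y_j$. Apply \eqref{eq:reverse} with $k=k_{j+1}$ and with $\eta\in\LIP_c(B_{r_j})$ equal to $1$ on $B_{r_{j+1}}$, $\Lip(\eta)\le2^{j+4}/R$. If $Y_0\le1$, then $Y_j\le1$ for all $j$, and H\"older's inequality gives
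\[
Y_{j+1}\le C\,\mm(E_j)^{2/n}\big(4^jY_j+\mm(E_j)^{1-2/q}\big)\le C_2\,16^jY_j^{1+\delta},\qquad\delta\coloneqq\frac2n-\frac2q>0.
\]
If also $C_2Y_0^\delta\le16^{-1/\delta}$, then $Y_j\le16^{-j/\delta}Y_0$ by induction, and so $v\le L$ a.e.\ in $B_{R/4}$. Both conditions on $Y_0$ hold for every $L>R\|f\|_q+C_q\|v\|_{L^2(B_{R/2})}$, with $C_q$ large enough. We conclude by \eqref{eq:DG1}.
\end{proof}

\section{Non-degenerate Quasilinear Equations}

We now show that the assumption $\Delta u\in L^2_\loc$ of the previous section holds for weak solutions of non-degenerate equations. The tool is the resolvent
\[
J_t\coloneqq(1-t\Delta)^{-1}=\int_0^\infty e^{-s}\,\h_{ts}\ds,\qquad t>0.
\]
It is a symmetric Markov operator, so it contracts every $L^s(\mm)$ and satisfies Jensen's inequality. For $u\in\W(\X)$ we have $J_tu\to u$ in $\W(\X)$ as $t\to0$. Moreover, if $K^-t\le1/2$, then \eqref{eq:BE} and a change of variable give
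\begin{equation}\label{eq:BEJ}
|\nabla J_tu|\le\int_0^\infty e^{-(1-K^-t)s}\,\h_{ts}|\nabla u|\ds=(1+K^-\tau)J_\tau|\nabla u|,\qquad\tau\coloneqq\frac t{1-K^-t}\le2t.
\end{equation}

\begin{prop}[Laplacian estimate]\label{prop:resolvent}
Assume \eqref{eq:ell} and $c\le\Psi\le c^{-1}$ for some $c\in(0,1)$. If $u\in\W_\loc(\Omega)$ solves \eqref{eq:main} with $f\in L^2_\loc(\Omega)$, then $\Delta u\in L^2_\loc(\Omega)$. For all open $\Omega'\subset\subset\Omega$,
\[
\int_{\Omega'}|\Delta u|^2\dm\le C\int_\Omega\big(f^2+u^2+|\nabla u|^2\big)\dm,\qquad C=C(c,\lambda,K,\Omega,\Omega').
\]
\end{prop}

\begin{proof}
Fix a good cut-off $\eta\in\LIP_c(\Omega)$ equal to $1$ on $\Omega'$. Multiplying $u$ by a function in $\LIP_c(\Omega)$ equal to $1$ near $\supp\eta$, we may assume that $u\in\W(\X)$ and that the equation holds near $\supp\eta$. It is then enough to bound $\Delta u$ in $L^2(\Omega')$ by $C(\|\eta f\|_2+\|g\|_2)$, where $g\coloneqq|\nabla u|$ and norms are taken over $\X$.

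Let $\sigma\coloneqq(1+\lambda)c$. Since $a'\ge\sigma$, the function $b(s)\coloneqq a(s)-\sigma s$ is non-decreasing, with $0\le b(s)\le s/c$. Its primitive $P(s)\coloneqq\Phi(s)-\sigma s^2/2$ is therefore convex, with $0\le P(s)\le s^2/c$. We split the flux as
\[
V=\sigma\nabla u+V_0,\qquad\text{where }|V_0|=b(g)\text{ and }\la V_0,\nabla u\ra=b(g)g.
\]
For $t$ as in \eqref{eq:BEJ} put $u_t\coloneqq J_tu$, so that $\||\nabla u_t|\|_2\le2\|g\|_2$, and
\[
z\coloneqq\frac{u-u_t}t=-\Delta u_t\in\W(\X).
\]
Testing the equation with $\eta^2z$ gives
\begin{equation}\label{eq:tested}
\sigma\int\eta^2\la\nabla u,\nabla z\ra\dm+\int\eta^2\la V_0,\nabla z\ra\dm=-\int\eta z\big(\eta f+2\la V,\nabla\eta\ra\big)\dm.
\end{equation}

\step{1}{The linear term} Since $\nabla u=\nabla u_t+t\nabla z$, an integration by parts yields
\[
\int\eta^2\la\nabla u,\nabla z\ra\dm\ge\int\eta^2\la\nabla u_t,\nabla z\ra\dm=\int\big(\eta^2z^2-2\eta z\la\nabla u_t,\nabla\eta\ra\big)\dm\ge\|\eta z\|_2^2-C\|\eta z\|_2\|g\|_2.
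\]

\step{2}{The nonlinear term} By the convexity of $P$ and Jensen's inequality,
\[
b(g)(g-J_\tau g)\ge P(g)-P(J_\tau g)\ge P(g)-J_\tau(P(g)).
\]
Together with \eqref{eq:BEJ}, this shows that
\[
t\la V_0,\nabla z\ra\ge b(g)\big(g-|\nabla u_t|\big)\ge P(g)-J_\tau(P(g))-K^-\tau\,b(g)J_\tau g.
\]
We multiply by $\eta^2/t$, integrate, and move $J_\tau$ from $P(g)\in L^1(\mm)$ onto $\eta^2$. Since $|J_\tau(\eta^2)-\eta^2|=\tau|J_\tau\Delta(\eta^2)|\le2t\|\Delta(\eta^2)\|_\infty$, we obtain
\[
\int\eta^2\la V_0,\nabla z\ra\dm\ge-2\|\Delta(\eta^2)\|_\infty\int P(g)\dm-2K^-\int b(g)J_\tau g\dm\ge-C\|g\|_2^2.
\]

\step{3}{Conclusion} Inserting both bounds in \eqref{eq:tested} and using $|V|\le g/c$, we find
\[
\sigma\|\eta z\|_2^2\le\|\eta z\|_2\big(\|\eta f\|_2+C\|g\|_2\big)+C\|g\|_2^2.
\]
Hence $\|\eta\Delta u_t\|_2\le C(\|\eta f\|_2+\|g\|_2)$ uniformly in $t$. As $u_t\to u$ in $\W(\X)$, any weak limit of $\Delta u_t$ in $L^2(\Omega')$ for $t\to0$ is the Laplacian of $u$ in $\Omega'$, and it satisfies the same bound.
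\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
We have $ct^2\le2\Phi(t)\le t^2/c$. So the functional $w\mapsto\int_\Omega\big(\Phi(|\nabla(u_0+w)|)+fw\big)\dm$ is convex and continuous on $\W_0(\Omega)$, and it is coercive by \eqref{eq:poinc}. If $w$ is a minimizer, then $u\coloneqq u_0+w$ solves \eqref{eq:main}. If $\tilde u$ is another solution, testing both equations with $u-\tilde u$ gives $\int_\Omega\big(D_\Psi(\nabla u,\nabla\tilde u)+D_\Psi(\nabla\tilde u,\nabla u)\big)\dm=0$. Hence $u=\tilde u$ by \eqref{eq:D} and \eqref{eq:poinc}. Finally, testing with $u-u_0$ and using \eqref{eq:poinc} gives
\[
\int_\Omega\big(u^2+|\nabla u|^2\big)\dm\le C(c,\Omega)\int_\Omega\big(f^2+u_0^2+|\nabla u_0|^2\big)\dm,
\]
and Proposition \ref{prop:resolvent} completes the proof.
\end{proof}

\section{Quasilinear Equations with \texorpdfstring{$p$}{p}-growth}

The inequalities \eqref{eq:caccV} and \eqref{eq:cacck} involve only the flux and its divergence, so these are the only objects we have to approximate. This is done by the next result, which is proved in \S\ref{sec:approx}.

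\begin{prop}[Approximation of the flux]\label{prop:approx}
In the setting of Theorem \ref{thm:main}, let $B\subset\subset\Omega$ be a ball. There are functions $\Psi_j$, constant near $0$ and near $\infty$ and satisfying \eqref{eq:ell} with the same $\lambda,\Lambda$, and functions $u_j\in\W(\X)$, such that the fluxes $V_j\coloneqq\Psi_j(|\nabla u_j|)\nabla u_j$ have divergence $f_j\in L^2(B)$ in $B$ and
\[
f_j\to f\ \text{ in }L^2(B),\qquad|V_j-V|\to0\ \text{ in $L^1(B)$ and $\mm$-a.e.\ in }B.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:approx} with $B=B_R$, and put $v_j\coloneqq|V_j|$ and $v\coloneqq|V|$. Each $\Psi_j$ lies between two positive constants, so $\Delta u_j\in L^2_\loc(B)$ by Proposition \ref{prop:resolvent}. By Proposition \ref{prop:cacc}, the pairs $(V_j,f_j)$ satisfy \eqref{eq:caccV} and \eqref{eq:cacck} in $B$, with $C_1$ independent of $j$.

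\step{1}{Passing to the limit} Estimate \eqref{eq:DG1}, applied on small balls, shows that $v_j$ is bounded in $L^{2^*}_\loc(B)$. Therefore $|V_j-V|\to0$ in $L^2_\loc(B)$. For $\eta\in\LIP_c(B)$ and $k\ge0$, inequalities \eqref{eq:caccV} and \eqref{eq:cacck} now bound $\eta V_j$ in $H^{1,2}_C(T\X)$ and $\eta(v_j-k)_+$ in $\W(\X)$. These sequences thus converge weakly in those spaces to $\eta V$ and $\eta(v-k)_+$. Since $B$ is arbitrary, a Lipschitz partition of unity gives $V\in H^{1,2}_{C,\loc}(T\X;\Omega)$ and $v\in\W_\loc(\Omega)$.

The left-hand sides of \eqref{eq:caccV} and \eqref{eq:cacck} are lower semicontinuous under this convergence. The right-hand sides are upper semicontinuous, because $f_j^2$ and $v_j^2$ converge in $L^1_\loc(B)$ and $\limsup_j\mathbf 1_{\{v_j\ge k\}}\le\mathbf 1_{\{v\ge k\}}$ a.e. Hence $(V,f)$ satisfies both inequalities in $B$.

\step{2}{The estimates} In \eqref{eq:caccV} take $\eta\in\LIP_c(B_{R/2})$ equal to $1$ on $B_{R/4}$, with $0\le\eta\le1$ and $\Lip(\eta)\le8/R$. Then \eqref{eq:DG1} with $n=N+2$, together with doubling, gives \eqref{eq:second}. Estimate \eqref{eq:sup} is \eqref{eq:DG2} with $n$ the midpoint of $N\vee2$ and $q$. It implies \eqref{eq:lip}, since $|\nabla u|^{p-1}\le1+\nu v$ by \eqref{eq:growth}.
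\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plap}]
We may assume $q<\infty$, and it suffices to show that $|V|=|\nabla u|^{p-1}$ is locally bounded. If $q>2$, this is \eqref{eq:sup}.

The remaining range $N<q\le2$ is one-dimensional. Increasing $N$ slightly, we may assume $1<N<q$, so that $\X$ is a point, a circle or an interval as in \S\ref{sec:rcd}. Away from the endpoints, \eqref{eq:density} shows that $\rho$ is locally bounded above and away from zero. There the equation reads $(\rho V)'=\rho f\in L^1_\loc$, so $V$ is locally bounded. Suppose that $\Omega$ contains an endpoint, say $0$, with $\X\subset[0,\infty)$. Test functions need not vanish at $0$, hence $\rho(y)V(y)=\int_{[0,y]}f\dm$ for a.e.\ small $y$. For such $y$, \eqref{eq:density} gives $\rho\le C\rho(y)$ on $[0,y]$, and Bishop--Gromov gives $\mm([0,y])\ge y^N/C$. By H\"older's inequality,
\[
|V(y)|\le C\,\frac{\mm([0,y])^{1-1/q}}{\rho(y)}\le Cy\,\mm([0,y])^{-1/q}\le Cy^{1-N/q},
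\]
which is bounded.
\end{proof}

Because \eqref{eq:sup} is homogeneous, the Cheng--Yau estimate needs no further use of the Bochner inequality.

\begin{proof}[Proof of Corollary \ref{cor:CY}]
Let $A$ be as in the Harnack inequality, let $y\in B_{R/2}(x)$, and set $r\coloneqq\frac1{2A}\frac R{1+R\sqrt{K^-}}$. After dividing the distance by $r$, the space is $\RCD(-1,N)$ and $u$ is $p$-harmonic in $B_A(y)$. Testing the equation with $\eta^pu$, for a cut-off $\eta\ge0$, gives $\int\eta^p|\nabla u|^p\dm\le p^p\int u^p|\nabla\eta|^p\dm$. Using \eqref{eq:sup}, then this bound, and then the Harnack inequality, we get
\[
\big\||\nabla u|\big\|_{L^\infty(B_{1/4}(y))}\le C\bigg(\fint_{B_1(y)}|\nabla u|^p\dm\bigg)^{1/p}\le C\sup_{B_2(y)}u\le C\inf_{B_2(y)}u,
\]
with $C=C(N,p)$. In the original distance this gives $|\nabla\log u|\le C/r$ a.e.\ in $B_{r/4}(y)$.
\end{proof}

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

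We truncate $\Psi$ at both ends, and at the same time replace the boundary values by Lipschitz ones. The $L^2$ penalty in the functional below controls the term containing $f$ for every $p$. It also makes the functional coercive without any assumption on $B$.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We pass to subsequences without relabelling.

\step{1}{The approximate problems} By cut-off and density there are $w_j\in\LIP_c(\X)$ with $|\nabla w_j-\nabla u|\to0$ in $L^p(B)$. For $j\ge1$ set
\[
m_j\coloneqq j+\Lip(w_j),\qquad\Psi_j(t)\coloneqq\Psi\big((t\vee m_j^{-1})\wedge m_j\big).
\]
Since $\lambda\le0\le\Lambda$, each $\Psi_j$ satisfies \eqref{eq:ell}. Let $a_j,\Phi_j$ be the associated functions. We have $a_j=a$ on $[m_j^{-1},m_j]$, while on $[0,m_j^{-1}]$ both take values in $[0,a(m_j^{-1})]$. Hence
\begin{equation}\label{eq:unif}
\sup_{[0,m_j]}\big(|a_j-a|+|\Phi_j-\Phi|\big)\le2a(m_j^{-1})\to0.
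\end{equation}
With $r\coloneqq p\wedge2$, condition \eqref{eq:growth} gives $\Psi_j(t)\ge\nu^{-1}t^{r-2}$ for $t\ge1$. So $\Phi_j(t)\ge(t^r-1)/(r\nu)$ for all $t\ge0$.

The functional
\[
\mathcal F_j(z)\coloneqq\int_B\Big(\Phi_j(|\nabla(w_j+z)|)+fz+\frac{z^2}2\Big)\dm
\]
is convex, continuous and coercive on $\W_0(B)$, because $\Psi_j$ lies between two positive constants. Let $z_j$ be a minimizer and put $u_j\coloneqq w_j+z_j$. The Euler--Lagrange equation is
\[
\div V_j=f_j\coloneqq f+z_j\quad\text{in }B.
\]
Since $|\nabla w_j|\le m_j$ and $\Phi(t)\le C(1+t^p)$, it follows from \eqref{eq:unif} that
\begin{equation}\label{eq:energy}
\mathcal F_j(z_j)\le\mathcal F_j(0)\to I\coloneqq\int_B\Phi(|\nabla u|)\dm.
\end{equation}
Consequently $\int_B\big(\Phi_j(|\nabla u_j|)+z_j^2\big)\dm$ is bounded. Thus $z_j$ converges weakly, in $L^2(\mm)$ and in $W^{1,r}(\X)$, to a function $z$ vanishing a.e.\ outside $B$. On $B$ we have $\nabla u_j\rightharpoonup\xi\coloneqq\nabla u+\nabla z$ in $L^r$.

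\step{2}{The penalty and the convexity defect vanish} Let $D_j\coloneqq D_{\Psi_j}(\nabla u_j,\xi)\ge0$, and for $M>0$ let $E_M\coloneqq B\cap\{|\xi|\le M\}$. As $\Phi_j\ge0$,
\[
\mathcal F_j(z_j)\ge\int_{E_M}\Big(\Phi_j(|\xi|)+\Psi_j(|\xi|)\la\xi,\nabla u_j-\xi\ra+D_j\Big)\dm+\int_B\Big(fz_j+\frac{z_j^2}2\Big)\dm.
\]
By \eqref{eq:unif}, $\Phi_j(|\xi|)$ and $\Psi_j(|\xi|)\xi$ converge uniformly on $E_M$ to $\Phi(|\xi|)$ and to the bounded field $\Psi(|\xi|)\xi$. In particular the integral of the second term tends to zero. Letting $j\to\infty$ and then $M\to\infty$, we obtain from \eqref{eq:energy}
\begin{equation}\label{eq:defect}
\int_B\big(\Phi(|\xi|)+fz\big)\dm+\eps\le I,\qquad\eps\coloneqq\sup_{M>0}\,\limsup_{j\to\infty}\bigg(\int_{E_M}D_j\dm+\frac12\int_Bz_j^2\dm\bigg).
\end{equation}
By \eqref{eq:growth} this implies $|\xi|\in L^p(B)$, so $|\nabla z|\in L^p(\mm)$. The truncations $(z\wedge\ell)\vee(-\ell)$ are therefore bounded functions in $W^{1,p}(\X)$ supported in $\overline B\subset\Omega$, and we may use them to test the equation for $u$. Letting $\ell\to\infty$ gives $\int_Bfz\dm=-\int_B\la V,\nabla z\ra\dm$. Hence
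\[
\int_B\big(\Phi(|\xi|)+fz\big)\dm-I=\int_BD_\Psi(\xi,\nabla u)\dm\ge0.
\]
Comparing with \eqref{eq:defect}, we get $\eps=0$. So $z_j\to0$ and $f_j\to f$ in $L^2(B)$. It follows that $\xi=\nabla u$, and that along a subsequence $D_{\Psi_j}(\nabla u_j,\nabla u)\to0$ a.e.\ in $B$.

\step{3}{Convergence of the fluxes} At a.e.\ point of $B$, both summands of $D_{\Psi_j}(\nabla u_j,\nabla u)$ in \eqref{eq:D} tend to zero. Fix such a point and write $t\coloneqq|\nabla u|$. If $\big||\nabla u_j|-t\big|\ge\delta>0$, the first summand is at least $\int_t^{t\pm\delta}(a_j(s)-a_j(t))\ds$, with the sign of $|\nabla u_j|-t$. This integral has a positive limit, by \eqref{eq:unif} and the strict monotonicity of $a$. Therefore $|\nabla u_j|\to t$. If $t=0$, then $|V_j|=a_j(|\nabla u_j|)\to0$. If $t>0$, then $\Psi_j=\Psi$ on $[t/2,2t]$ for large $j$, and the second summand shows that
\[
|\nabla u_j-\nabla u|^2=(|\nabla u_j|-t)^2+2\big(t|\nabla u_j|-\la\nabla u,\nabla u_j\ra\big)\to0.
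\]
In both cases $|V_j-V|\to0$.

Finally, the monotonicity of $a_j$ and \eqref{eq:taPhi} give, for $1\le M\le m_j$,
\[
|V_j|\le a(M)+\frac{2+\Lambda}M\,\Phi_j(|\nabla u_j|).
\]
Since $\Phi_j(|\nabla u_j|)$ is bounded in $L^1(B)$, the sequence $|V_j|$ is uniformly integrable in $B$. By Vitali's theorem, $|V_j-V|\to0$ in $L^1(B)$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. \textbf{26} (2016).

\bibitem{BM} L.~Beck, G.~Mingione, \emph{Lipschitz bounds and nonuniform ellipticity}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem{BV} L.~Benatti, I.~Y.~Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.

\bibitem{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts Math. 17, 2011.

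\bibitem{BB18} A.~Bj\"orn, J.~Bj\"orn, \emph{Local and semilocal Poincar\'e inequalities on metric spaces}, J. Math. Pures Appl. \textbf{119} (2018).

\bibitem{BS} H.~Brezis, G.~Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France \textbf{96} (1968), 153--180.

\bibitem{CM} A.~Cianchi, V.~Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018).

\bibitem{DGP} C.~Debin, N.~Gigli, E.~Pasqualetto, \emph{Quasi-continuous vector fields on RCD spaces}, Potential Anal. \textbf{54} (2021).

\bibitem{Gigli} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018).

\bibitem{GH} N.~Gigli, B.-X.~Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. \textbf{271} (2016).

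\bibitem{GN} N.~Gigli, F.~Nobili, \emph{A first-order condition for the independence on $p$ of weak gradient}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{GP} N.~Gigli, E.~Pasqualetto, \emph{Lectures on Nonsmooth Differential Geometry}, SISSA Springer Series 2, 2020.

\bibitem{HK} P.~Haj{\l}asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000).

\bibitem{Jiang} R.~Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{KS} J.~Kinnunen, N.~Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. \textbf{105} (2001).

\bibitem{KL} Y.~Kitabeppu, S.~Lakzian, \emph{Characterization of low dimensional $RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces \textbf{4} (2016).

\bibitem{KRS} P.~Koskela, K.~Rajala, N.~Shanmugalingam, \emph{Lipschitz continuity of Cheeger-harmonic functions in metric measure spaces}, J. Funct. Anal. \textbf{202} (2003).

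\bibitem{Rajala} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012).

\bibitem{Savare} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. \textbf{34} (2014).

\bibitem{SV} S.~Schulz, I.~Y.~Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv:2510.27564.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006).

\bibitem{WZ} X.~Wang, L.~Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. \textbf{19} (2011).

\end{thebibliography}

\end{document}
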